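# Spectral Rigidity of Atoms in Fields: Mixed Phase Space to All Orders in Core Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the spectral rigidity of a non-hydrogenic atom with mixed classical dynamics, to all orders in core scattering and for any number of quantum defects $\delta_l$. When the hydrogenic levels have Berry–Robnik statistics, the core adds $-(2/\pi^2)\sum_l f_l\sin^2\delta_l\,\ln L+\chi+\chi'/L+O(L^{-3/2})$, where $f_l$ is the fraction of partial wave $l$ carried by regular states. Both constants are determined. For a single defect we also find the exact two-point statistics at every $L$. Assuming only a moment bound on the hydrogenic spectrum, we prove that multiple scattering changes the rigidity by a bounded amount.

&nbsp;

The small ionic core of a Rydberg atom has a large effect on its level statistics. In fields where hydrogen is regular, other atoms show spacing distributions between the Poisson and Wigner–Dyson forms [1]. Walker and Monteiro [2] found that the long-range statistics change as well. For an integrable atom with one quantum defect $\delta$, at scaled energy $\epsilon$, they summed the once-scattered orbits and obtained the rigidity

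$$
\Delta^\delta(L)=\Delta^0(L)+\frac{\sin^2\delta}{\epsilon}\Big[\frac{\langle\mathcal C\rangle}{\pi}\ln L-\frac{\langle\mathcal C^2\rangle}{2\epsilon L}\Big]+\chi , \tag{1}
$$

where $\mathcal C$ is an amplitude ratio extracted from computed spectra. Multiple scattering was not controlled, $\chi$ depended on a cut-off, and mixed phase space was left open.

The two extreme regimes have since been solved for a point scatterer. For Poisson levels, Bogomolny, Gerland and Schmit [3] found the exact two-point function, and its form factor was recovered from diffractive orbits [4,5]. For a fully chaotic system the statistics are unchanged [6], and the correlations between old and new levels are known [7,8]. A superposition in which one sequence is unaffected by the scatterer has also been studied [9]. These results do not cover a mixed system, where the core couples regular and chaotic states to each other.

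Here we solve the mixed problem, taking the Berry–Robnik model [10] for the hydrogenic spectrum. The main result, Eqs. (17)–(19), gives all three terms of Eq. (1) exactly, for any number of defects and chaotic components. For one defect, Eqs. (20)–(24) give the whole curve, with the settings of Refs. [3] and [6] as end points. To our knowledge these are the first exact results for a scatterer coupling regular and chaotic spectra. We begin with Eq. (10), which controls multiple scattering without any Poisson or random matrix assumption.

We unfold $N$ hydrogenic levels $x_n$ to unit mean spacing and continue them with period $N$. The average $\mathsf E$ always includes a uniform shift of all levels, so for a single spectrum it is the usual energy average. Let $n(x)$ be the zero-mean fluctuating part of the staircase. In Berry's form [11], the rigidity is

$$
\begin{aligned}
\Delta(L)&=\mathsf E\min_{c_0,c_1}\frac1L\int_{-L/2}^{L/2}[n(x)-c_0-c_1x]^2dx=D[n,n],\\
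D[u,u']&=2\sum_{\tau>0}G(\pi L\tau)\,\mathrm{Re}\,\mathsf E\,\hat u(\tau)\,\hat u'(\tau)^* .
\end{aligned}\tag{2}
$$

Here $\hat u(\tau)$ is the coefficient of $e^{2\pi i\tau x}$, with $\tau=k/N$ and $k$ an integer, and $G=1-F^2-3F'^2$ with $F(y)=\sin y/y$. One has $0\le G\le1$, $G\le Cy^4$, $1-G\le Cy^{-2}$ and $\int_0^\infty(1-G)\,dy=\pi$. We write $D[u]=D[u,u]$ and $\|X\|_p=(\mathsf E|X|^p)^{1/p}$, with $|X|$ the operator norm for matrices. Constants $C$ are independent of $N$ and $L$. Note that $|D[u,u']|\le\|u\|_2\|u'\|_2$.

The core is described by $r$ phase shifts, $\delta=\mathrm{diag}(\delta_l)$ with $0<\delta_l<\pi$. Each hydrogenic state has a vector $v_n\in\mathbb R^r$ of partial wave amplitudes at the core, normalised so that $N^{-1}\sum_nv_nv_n^T=1$. The quantisation condition of quantum defect theory is

$$
\det[\cot\delta-K(x)]=0,\qquad K(z)=\frac1N\sum_{n=1}^Nv_nv_n^T\cot\frac{\pi(x_n-z)}N\equiv i+Y(z). \tag{3}
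$$

To put this in unitary form, let $U_0=\mathrm{diag}(e^{-2\pi ix_n/N})$, let $W$ be the $N\times r$ matrix with rows $v_n^T/\sqrt N$, and set $U=e^{iW\delta W^T}U_0\,e^{iW\delta W^T}$. With $\omega=e^{2\pi iz/N}$ we have $Y=2iW^T\omega U_0(1-\omega U_0)^{-1}W$, and therefore

$$
\frac{\det(1-\omega U)}{\det(1-\omega U_0)}=\det[1-tY(z)],\qquad t=e^{i\delta}\sin\delta=(\cot\delta-i)^{-1}. \tag{4}
$$

Since $1-tY=t(\cot\delta-K)$, the eigenphases of $U$ give the levels of the atom.

Now $n(x)=-\pi^{-1}\mathrm{Im}\ln\det(1-\omega U_0)$ at $z=x+i0$. The perturbed staircase is thus $n+\xi$, where

$$
\xi(z)=\Phi(K(z)),\qquad\Phi(K)=-\frac1\pi\,\mathrm{Im}\,\mathrm{tr}\ln(\cot\delta-K)-\frac{\mathrm{tr}\,\delta}\pi . \tag{5}
$$

For $\mathrm{Im}\,z>0$ we have $\mathrm{Im}\,K>0$, so the eigenvalues of $\cot\delta-K$ have arguments in $(-\pi,0)$. Hence $\xi$ is harmonic, vanishes at $i\infty$, and obeys $|\xi|\le r$. On the real axis $\xi=\nu-\mathrm{tr}\,\delta/\pi$, where $\nu$ is the number of positive eigenvalues of $K-\cot\delta$. We must evaluate

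$$
\Delta^\delta-\Delta^0=2D[n,\xi]+D[\xi]. \tag{6}
$$

The one-scatter part of $\xi$ is $\psi=\pi^{-1}\mathrm{Im}\,\mathrm{tr}(tY)$. Put $a_n=v_n^Ttv_n$. For $\tau>0$,

$$
\hat n=\frac{T(\tau)}{2\pi i\tau N},\quad\hat\psi=\frac{A(\tau)}{\pi N},\quad T=\sum_ne^{-2\pi i\tau x_n},\quad A=\sum_na_ne^{-2\pi i\tau x_n}.
$$

The remainder $R=\xi-\psi$ contains all multiple scattering, and it satisfies $|R|\le C\min(|Y|,|Y|^2)$. This follows from Taylor's formula when $|Y|\le\frac12$, and from $|\xi|\le r$ otherwise. We never need the scattering series to converge.

Let $M(\ell)=\sum_{0<x_n\le\ell}v_nv_n^T-\ell$, which is periodic in $\ell$. Suppose that for some $B$ and some $2<p\le4$,

$$
\|n(\ell)-n(0)\|_2\le B\sqrt\ell,\qquad\|M(\ell)\|_p\le B\sqrt\ell\qquad(\ell\ge1). \tag{7}
$$

This says that the fluctuations are at most of Poisson size. By stationarity, both norms are then at most $C(1+|\ell|)^{1/2}$ for all real $\ell$.

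Let $u_y$ denote the harmonic extension of $u$ to height $y$, with coefficients $\hat u\,e^{-2\pi|\tau|y}$. Apply Minkowski's inequality to the Poisson integral of $n$ and to $Y(iy)=\pi^{-1}\int M(\ell)(\ell-iy)^{-2}d\ell$. For $y\ge1$ this gives

$$
\|n-n_2\|_2\le C,\qquad\|\partial_yn_y\|_2+\|Y(iy)\|_p\le Cy^{-1/2},\qquad\|R_y\|_2\le Cy^{-p/4}, \tag{8}
$$

where the last bound uses $|R|\le C|Y|^{p/2}$. Comparing Fourier coefficients,

$$
D[n,\xi]=D[n_1,\psi_1]+D[n-n_2,\xi]-2\int_1^\infty D[\partial_yn_y,R_y]\,dy. \tag{9}
$$

The second term is bounded. So is the third, because its integrand is $O(y^{-1/2-p/4})$ and $p>2$. Also $D[\xi]\le r^2$. What remains of Eq. (6) is

$$
2D[n_1,\psi_1]=-\frac2{\pi^2N}\sum_{\tau>0}\frac{c(\tau)}\tau\,e^{-4\pi\tau}G(\pi L\tau),\qquad c(\tau)=\frac1N\,\mathrm{Im}\,\mathsf E\,AT^* .
$$

Equation (8) and the Cauchy–Schwarz inequality give $N^{-1}\sum_{\tau>0}|c(\tau)|e^{-4\pi\tau y}\le C/y$ for $y\ge1$. Summing over dyadic ranges of $\tau$, we may therefore replace $e^{-4\pi\tau}G$ by the indicator of $[1/L,1]$ at bounded cost.

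*Thus, for every spectrum satisfying (7) and all $L\ge1$,*

$$
\Delta^\delta(L)=\Delta^0(L)-\frac2{\pi^2N}\sum_{1/L\le\tau\le1}\frac{c(\tau)}\tau+O(1), \tag{10}
$$

*with an error bound depending only on $r$, $p$ and $B$.*

For one defect and equal weights, $c(\tau)$ is $\sin^2\delta$ times the hydrogenic form factor, so the slope against $\ln L$ measures the level compressibility.

Equation (10) also applies without any statistical conjecture to an integrable quantum map. Take $x_n=N(\alpha_0+\alpha_1n+\alpha_2n^2+\alpha_3n^3)$, with fixed uniformly bounded $v_n$, and average each $\alpha_i$ over $[0,1]$. Any four levels are independent and uniform modulo $N$, because a nonsingular integer Vandermonde matrix preserves the uniform measure on the torus. Hence (7) holds with $p=4$, and $c=\sum_l\sin^2\delta_l$. The correction is $-(2/\pi^2)\sum_l\sin^2\delta_l\,\ln L+O(1)$ throughout $1\le L\le N$.

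We now turn to mixed phase space. Following Ref. [10], we take the hydrogenic spectrum to be a union of independent components $j=0,\dots,m$. Component $j$ has $N_j$ levels, with $N_j/N\to\rho_j$. It contributes $n^{(j)}$ to $n$ and $K_j$ to $K$, and it carries a fixed share

$$
\Gamma_j=\frac1N\sum_{n\in j}v_nv_n^T,\qquad\sum_{j=0}^m\Gamma_j=1,
$$

of the partial waves. Semiclassically, $(\Gamma_j)_{ll}$ is the fraction of the outgoing wave $l$ that enters region $j$ of phase space.

In the regular component, $j=0$, the levels are independent and uniform. Their amplitudes are fixed and uniformly bounded, with a limiting distribution whose average we write $\langle\cdot\rangle$.

Each chaotic component, $j\ge1$, has $\rho_j>0$ and $\Gamma_j>0$. Its numbers $e^{-2\pi ix_n/N}$ are the eigenvalues of a matrix $U_j$ from the circular orthogonal ensemble (COE). Its amplitudes are $v_n=\sqrt N\,\Gamma_j^{1/2}o_n$, where $o_n$ consists of the first $r$ entries of the real normalised eigenvector. We write $K_j=\Gamma_j^{1/2}H_j\Gamma_j^{1/2}$.

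We use the analyticity rule familiar from statistical scattering theory [12]. Let $K'$ be the part of $K$ due to a set of levels that is independent of the rest and statistically invariant under shifts, with $K'(i\infty)=i\Gamma'$. If $\mathcal F(K'(z))$ is bounded and harmonic, its mean over a period equals its value at $i\infty$. Hence

$$
\mathsf E\,\mathcal F(K'(z))=\mathcal F(i\Gamma'), \tag{11}
$$

and bounded convergence extends this to real $z$.

Fix one regular level $x_n$ and apply Eq. (11) to all the others. With $\zeta=e^{2\pi i(z-x_n)/N}$,

$$
\mathsf E[\xi\,|\,x_n]=-\frac1\pi\mathrm{Im}\ln\frac{1-(1+2ia_n/N)\zeta}{1-\zeta}=\frac1\pi\mathrm{Im}\sum_{k\ge1}\frac{(1+2ia_n/N)^k-1}k\,\zeta^k .
$$

The same level contributes $\pi^{-1}\mathrm{Im}\sum_k\zeta^k/k$ to $n$. Consequently $X\equiv2D[n^{(0)},\xi]$ is

$$
\begin{aligned}
X&=\frac1{\pi^2}\sum_{n\in0}\sum_{k\ge1}\frac{G(\pi Lk/N)}{k^2}\,\mathrm{Re}\big[(1+2ia_n/N)^k-1\big]\\
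&\longrightarrow\frac{\rho_0}{\pi^2}\int_0^\infty\frac{d\tau}{\tau^2}\,G(\pi L\tau)\,\mathrm{Re}\langle e^{2ia\tau}-1\rangle ,
\end{aligned}\tag{12}
$$

where $a=v^Ttv$. The limit $N\to\infty$ follows by dominated convergence, since $|1+2ia_n/N|\le1$.

Chaotic levels cannot be treated one at a time. Instead, for each $j\ge1$, we freeze the rest of the atom at a single energy:

$$
Z_j=\sum_{i\ne j}K_i(0),\qquad\xi^{(j)}(z)=\Phi(K_j(z)+Z_j).
$$

By Eq. (11), $\xi$ and $\xi^{(j)}$ have the same mean given component $j$, namely $\Phi(K_j(z)+i(1-\Gamma_j))$. Hence $D[n^{(j)},\xi]=D[n^{(j)},\xi^{(j)}]$, and the freezing causes no error in this term.

Because $Z_j$ is real and symmetric, it defines an effective matrix of defects $\eta$ through

$$
\cot\eta=\Gamma_j^{-1/2}(\cot\delta-Z_j)\,\Gamma_j^{-1/2}.
$$

By Eq. (4), $n^{(j)}+\xi^{(j)}$ is, up to a constant, the fluctuating staircase of $e^{i\eta}U_je^{i\eta}$, with $\eta$ acting on the first $r$ coordinates. For given $Z_j$ this matrix is again COE distributed, which is the circular form of the invariance found in Ref. [6]. Thus $D[n^{(j)}+\xi^{(j)}]=D[n^{(j)}]$, or $2D[n^{(j)},\xi^{(j)}]=-D[\xi^{(j)}]$. Equation (6) becomes

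$$
\Delta^\delta-\Delta^0=X+D[\xi]-\sum_{j=1}^mD[\xi^{(j)}]. \tag{13}
$$

This identity is exact for all $N$ and $L$, and it holds separately at each frequency. We evaluate it by letting $N\to\infty$ at fixed $L$ and then taking $L$ large. In a real atom this is the range below saturation.

For $X$, put $\theta=-2ia$, so that $\mathrm{Re}\,\theta\ge0$. The function $\tau^{-2}(e^{-\theta\tau}-1+\theta\tau\,\mathbf 1_{\tau<1})$ equals $\theta^2/2+O(\tau)$ for $\tau<1$ and is $O(\tau^{-2})$ beyond. Its integral over $\tau>0$ is $\theta(\ln\theta+\gamma_E-1)$, where $\gamma_E$ is Euler's constant. Its integral against $1-G(\pi L\tau)$ is $\theta^2/2L+O(L^{-2}\ln L)$. We also have [11]

$$
\int_0^1G(\pi L\tau)\frac{d\tau}\tau=\ln2\pi L+\gamma_E-\frac94+O(L^{-2}).
$$

Combining these,

$$
X=\frac{2\rho_0}{\pi^2}\Big[\Big(\frac54-\ln\pi L\Big)\langle\mathrm{Im}\,a\rangle+\mathrm{Im}\langle a\ln(-ia)\rangle+\frac{\mathrm{Re}\langle a^2\rangle}L\Big]+O\Big(\frac{\ln L}{L^2}\Big). \tag{14}
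$$

For the other terms we need (7) with $p=4$ in each component. For the regular levels it follows from independence. For a chaotic component, let $\mu$ be the number of levels in $(0,\ell]$, with $\ell\le N$. Alternate levels of two superposed independent COE spectra form a circular unitary spectrum [13], whose count in an arc is a sum of independent Bernoulli variables [14]. Jensen's inequality then gives $\|\mu-\mathsf E\mu\|_4\le C\sqrt\ell$.

Given $\mu$, and for any unit vector $e$, the sum of $(e\cdot o_n)^2$ over these levels is a beta variable with parameters $\mu/2$ and $(N_j-\mu)/2$. Its mean is $\mu/N_j$, and its fourth central moment is at most $C\mu^2/N_j^4$. This proves (7). The bounds (8) on $Y$ and $R$ therefore hold for the full problem and, uniformly in $\eta$, for each frozen one.

By Eq. (8) and Parseval's identity, the sums of $\mathsf E|\hat\psi|^2$ and $\mathsf E|\hat R|^2$ over $0<\tau\le1/y$ are $O(y^{-1})$ and $O(y^{-2})$ respectively. Hence

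$$
\sum_{0<\tau\le1/y}\big|\mathsf E|\hat\xi|^2-\mathsf E|\hat\psi|^2\big|\le Cy^{-3/2}.
$$

We weight this by $1-G\le C\min(1,(L\tau)^{-2})$ and sum dyadically. Frequencies $\tau>1$ contribute only $O(L^{-2})$, because $\xi$ is bounded. We obtain

$$
D[\xi]=\mathrm{Var}\,\nu-\frac2{\pi^2N}\sum_{0<\tau\le1}[1-G(\pi L\tau)]\,\frac{\mathsf E|A(\tau)|^2}N+O(L^{-3/2}). \tag{15}
$$

The components contribute independent terms of mean zero to $A$. The regular one adds $\rho_0\langle|a|^2\rangle$ to $\mathsf E|A|^2/N$ in the limit. A chaotic term has the form $N\,\mathrm{tr}(QU_j^k)$, with $Q=\Gamma_j^{1/2}t\,\Gamma_j^{1/2}$ and $k=N\tau$.

The eigenvectors of $U_j$ form a random orthogonal frame independent of the eigenvalues. Let $d$ and $d'$ be the values of $\mathsf E\,(o_n^TQo_n)(o_{n'}^TQo_{n'})^*$ for $n=n'$ and $n\ne n'$. Then

$$
d=\frac{|\mathrm{tr}\,Q|^2+2\,\mathrm{tr}\,QQ^\dagger}{N_j(N_j+2)},\qquad N_jd+N_j(N_j-1)d'=|\mathrm{tr}\,Q|^2 .
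$$

Using the COE bound $\mathsf E|\mathrm{tr}\,U_j^k|^2\le2k$ [15],

$$
N\,\mathsf E|\mathrm{tr}\,QU_j^k|^2=N\big[N_j(d-d')+d'\,\mathsf E|\mathrm{tr}\,U_j^k|^2\big]=\frac2{\rho_j}\mathrm{tr}\,QQ^\dagger+O(\tau)+o(1).
$$

The frozen problem has the same form, with $Q$ replaced by $t_\eta=(\cot\eta-i)^{-1}$. Here $t_\eta t_\eta^\dagger=\mathrm{Im}\,t_\eta$, while Eq. (11) gives $\mathsf E\,t_\eta=\Gamma_j^{1/2}t\,\Gamma_j^{1/2}$. So, up to $O(L^{-3/2})$,

$$
\begin{aligned}
D[\xi]&=\mathrm{Var}\,\nu-\frac2{\pi^2L}\Big[\rho_0\langle|a|^2\rangle+\sum_{j\ge1}\frac2{\rho_j}\mathrm{tr}(t\Gamma_jt^\dagger\Gamma_j)\Big],\\
D[\xi^{(j)}]&=\mathsf E\,\mathrm{Var}(\nu|Z_j)-\frac4{\pi^2\rho_jL}\,\mathrm{tr}(t\Gamma_jt^\dagger).
\end{aligned}\tag{16}
$$

The variances involve only the single $r\times r$ matrix $K(0)=K_0(0)+\sum_{j\ge1}\Gamma_j^{1/2}H_j(0)\Gamma_j^{1/2}$, whose independent terms have explicit laws. For every $N_j\ge r$, the real symmetric matrix $H_j(0)$ has density proportional to $\det(1+H^2)^{-(r+1)/2}$ [16]. The cotangents in $K_0(0)$ are independent Cauchy variables, so for real symmetric $J$,

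$$
\mathsf E\,e^{i\,\mathrm{tr}JK_0(0)}\to\exp\big(-\rho_0\langle|v^TJv|\rangle\big).
$$

The limiting law of $K(0)$ has a density on a linear space of matrices containing the identity. It therefore gives no weight to the set $\det(K-\cot\delta)=0$, where $\nu$ jumps. Hence the variances converge, and their limits are finite-dimensional integrals over these laws.

*Inserting Eqs. (14) and (16) in Eq. (13), we arrive at the main result. For the Berry–Robnik spectrum defined above, with any $r$ and $m$, as $N\to\infty$,*

$$
\boxed{\;\Delta^\delta(L)=\Delta^0(L)-\frac2{\pi^2}\sum_lf_l\sin^2\delta_l\,\ln L+\chi+\frac{\chi'}L+O(L^{-3/2}),\;} \tag{17}
$$

*where $f_l=(\Gamma_0)_{ll}$ and*

$$
\begin{aligned}
\chi&=\frac2{\pi^2}\Big[\Big(\frac54-\ln\pi\Big)\sum_lf_l\sin^2\delta_l+\rho_0\,\mathrm{Im}\langle a\ln(-ia)\rangle\Big]+\mathrm{Var}\,\nu-\sum_{j\ge1}\mathsf E\,\mathrm{Var}(\nu|Z_j),\\
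\chi'&=\frac4{\pi^2}\Big[\sum_{j\ge1}\frac{\mathrm{tr}[t\Gamma_jt^\dagger(1-\Gamma_j)]}{\rho_j}-\rho_0\langle(\mathrm{Im}\,a)^2\rangle\Big].
\end{aligned}\tag{18}
$$

The logarithm is governed by the regular share $f_l$ of the scattered wave, which can differ greatly from the regular share $\rho_0$ of phase space.

For pure s-wave scattering, appropriate to helium and lithium, $\chi$ has a closed form. Now $\nu$ is 0 or 1, with mean $\delta/\pi$, so

$$
\mathrm{Var}\,\nu=\frac\delta\pi\Big(1-\frac\delta\pi\Big)=h(e^{2i\delta}),\qquad h(s)=\frac16-\frac1{\pi^2}\mathrm{Re}\,\mathrm{Li}_2(s),
$$

where $\mathrm{Li}_2(s)=\sum_{k\ge1}s^k/k^2$. Likewise $\mathrm{Var}(\nu|Z_j)=h(e^{2i\eta})$. Since $e^{2i\eta}=1+2it_\eta$, Eq. (11) gives

$$
\mathsf E\,e^{2ik\eta}=s_j^k,\qquad s_j=1-\Gamma_j+\Gamma_je^{2i\delta}.
$$

With $w=v^2$ and $f=\Gamma_0=\rho_0\langle w\rangle$, we find

$$
\chi=\frac{2\sin^2\delta}{\pi^2}\Big\{f\Big[\frac54+\ln\frac{\sin\delta}\pi+\Big(\delta-\frac\pi2\Big)\cot\delta\Big]+\rho_0\langle w\ln w\rangle\Big\}+h(e^{2i\delta})-\sum_{j\ge1}h(s_j). \tag{19}
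$$

In the s-wave case we can also evaluate Eq. (13) at every $L$. Replacing $G(y)$ by $4\sin^2y$ gives the number variance,

$$
\Sigma_\delta^2(L)=\Sigma_0^2(L)+\frac{4\rho_0}{\pi^2}\int_0^\infty\frac{\sin^2\pi L\tau}{\tau^2}\,\mathrm{Re}\langle e^{2iwt\tau}-1\rangle\,d\tau+2[g(0)-g(L)]-2\sum_{j\ge1}[g_j(0)-g_j(L)]. \tag{20}
$$

Here $g$ is the autocovariance of $\xi$, and $g_j$ is the autocovariance of $\xi^{(j)}$ at fixed $Z_j$, averaged over $Z_j$. The pair correlation at $L>0$ is $1+\frac12d^2\Sigma^2/dL^2$, and $\Delta(L)=2L^{-4}\int_0^L(L^3-2L^2u+u^3)\Sigma^2(u)\,du$ [17].

To find $g_j$, introduce $S=(H_j-i)/(H_j+i)$. For the frozen problem, the ratio in Eq. (4) is $(1-e^{2i\eta}S)/(1-S)$. Composing two phase shifts shows that $U_j\to e^{i\eta}U_je^{i\eta}$ sends $S$ to $e^{2i\eta}S$. Since this map preserves the COE, different powers of $S$ are uncorrelated. Only the correlators $\mathsf E\,S(u)^kS(0)^{*k}$ survive, and we write their limits as $q_k(\rho_ju)$, with $q_0=1$.

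Up to a constant, $\xi^{(j)}=\pi^{-1}\mathrm{Im}\sum_{k\ge1}(e^{2ik\eta}-1)S^k/k$. Hence

$$
g_j(u)=\frac1{\pi^2}\sum_{k\ge1}\frac{1-\mathrm{Re}\,s_j^k}{k^2}\,\mathrm{Re}\,q_k(\rho_ju). \tag{21}
$$

For $g$ we use Frullani's integral,

$$
\Phi(K+i\varepsilon)-\Phi(i+i\varepsilon)=\frac1\pi\mathrm{Im}\int_0^\infty\frac{d\alpha}\alpha\,e^{-\varepsilon\alpha-i\alpha\cot\delta}\,(e^{i\alpha K}-e^{-\alpha}).
$$

By Eq. (11), $K(0)$ is a standard Cauchy variable for every $N$. The last factor thus has mean square $1-e^{-2\alpha}$. The integral therefore converges in mean square, and it tends to $\xi$ as $\varepsilon\to0$, uniformly in $N$.

In a product of two such integrals, the terms without a relative complex conjugation average to zero by Eq. (11). The remaining average factorises over the components:

$$
g(u)=\lim_{\varepsilon\to0}\frac1{2\pi^2}\,\mathrm{Re}\int_0^\infty\!\!\int_0^\infty\frac{d\alpha\,d\beta}{\alpha\beta}\,e^{-\varepsilon(\alpha+\beta)-i(\alpha-\beta)\cot\delta}\Big[\prod_{j=0}^m\phi_j-e^{-\alpha-\beta}\Big], \tag{22}
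$$

where $\phi_j=\mathsf E\,e^{i\alpha K_j(u)-i\beta K_j(0)}$. The regular factor is a product over independent levels. The chaotic factors follow from the Laguerre generating function $e^{i\alpha H_j}=e^{-\alpha}\sum_kL_k^{(-1)}(2\alpha)S^k$. In the limit,

$$
\begin{aligned}
\ln\phi_0&=\rho_0\lim_{\ell\to\infty}\int_{-\ell}^{\ell}dx\,\Big\langle\exp\Big[\frac{iw}\pi\Big(\frac\alpha{x-u}-\frac\beta x\Big)\Big]-1\Big\rangle,\\
\phi_j&=e^{-\Gamma_j(\alpha+\beta)}\sum_{k\ge0}L_k^{(-1)}(2\Gamma_j\alpha)\,L_k^{(-1)}(2\Gamma_j\beta)\,q_k(\rho_ju).
\end{aligned}\tag{23}
$$

The $q_k$ belong to a single chaotic system and contain no parameters. We read them off from the supersymmetry result of Marchetti, Smolyarenko and Simons [8], using the standard local equivalence of Gaussian and circular ensembles. Equations (10)–(19) do not depend on this step.

Their Eqs. (18) and (19) give the connected correlation between the level densities with and without a phase shift $\eta$, at unit mean spacing, as

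$$
\mathrm{Re}\int d\Lambda\,(\lambda_1\lambda_2-\lambda)^2e^{i\pi u(\lambda_1\lambda_2-\lambda)}\,\Pi(s).
$$

Here $s=e^{2i\eta}$, the range is $\lambda_1,\lambda_2\ge1$ and $|\lambda|\le1$, and with $P=(1-s)/(1+s)$,

$$
d\Lambda=\frac{(1-\lambda^2)\,d\lambda_1d\lambda_2d\lambda}{(\lambda_1^2+\lambda_2^2+\lambda^2-2\lambda\lambda_1\lambda_2-1)^2},\qquad
\Pi(s)=\frac{1+P\lambda}{\sqrt{1+2P\lambda_1\lambda_2+P^2(\lambda_1^2+\lambda_2^2-1)}}\equiv\sum_{k\ge0}\Pi_ks^k .
$$

In our notation the shifted staircase is $\pi^{-1}\mathrm{Im}\sum_{k\ge1}s^kS^k/k$ plus a term unchanged by phase shifts. The $\eta$-dependent part of the same correlation is therefore $-(2\pi^2)^{-1}\mathrm{Re}\sum_{k\ge1}s^kq_k''(u)/k^2$. Comparing coefficients,

$$
q_k(u)=2k^2\int d\Lambda\;\Pi_k\,e^{i\pi u(\lambda_1\lambda_2-\lambda)}\qquad(k\ge1). \tag{24}
$$

No integration constants arise, since $q_k$ is bounded and $\|S(iy)\|_2\to0$ as $y\to\infty$ by Eq. (8). This completes the s-wave solution.

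Our formulas can be checked in the known limits. For one chaotic component and no regular levels, $\Gamma_1=1$ and $\xi^{(1)}=\xi$. The correction vanishes identically, in agreement with Ref. [6] and with the quantal results for the chaotic atom in Ref. [2].

For one defect and no chaotic component, the $\ln L$ and $1/L$ terms correspond to the form factor $1-4\tau\sin^2\delta+8\tau^2\langle w^2\rangle\sin^4\delta$. With $\langle w^2\rangle=9/4$ this is the expansion of Rahav and Fishman [5] for a generic point in a rectangle. We claim no novelty for these two coefficients in this limit, where the constant too is implicit in Ref. [3].

The logarithm in Eq. (1) matches ours if $\mathcal C=2|\epsilon|w/\pi$. At $\epsilon=-3$ this gives $\langle\mathcal C\rangle=1.91$, against the value $1.8$ extracted in Ref. [2]. The $1/L$ term of Eq. (1) is then the one in Eq. (16). It lacks the term $\mathrm{Re}\langle a^2\rangle$ of Eq. (14), which comes from twice-scattered orbits interfering with unscattered ones. Including it changes the factor $\sin^2\delta$ to $2\sin^4\delta$.

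The growth with $L$ is compatible with the interlacing of old and new levels. Interlacing bounds $|\sqrt{\Delta^\delta}-\sqrt{\Delta^0}|$, not the difference of the rigidities as stated in Ref. [2].

For a lithium-like Stark atom, take $\delta=\pi/2$ and the weak-field weights $w=1$. Equation (17) gives the correction

$$
-0.2026\ln L+0.271-0.405/L .
$$

The curve that matched the quantal data of Ref. [2], after its constant was adjusted from $0.16$ to $0.21$, is $-0.191\ln L+0.21-0.18/L$. The two expressions differ by less than $0.02$ for $4\le L\le100$, and ours has no adjusted constant. Equal weights are an idealisation at $\epsilon=-3$, so this is a consistency check rather than a precise test.

As a mixed example, keep $\delta=\pi/2$ and $w=1$, and take one chaotic sea with $f=\rho_0=\frac12$. Then $\chi'=0$, and the predicted correction is $-\pi^{-2}\ln L+0.094+O(L^{-3/2})$.

In conclusion, under a moment bound alone, single scattering gives the change in rigidity up to a bounded term. For Berry–Robnik spectra we have summed all orders of scattering, obtaining three asymptotic terms for any number of defects and the complete two-point statistics for one. The Berry–Robnik description of hydrogen remains an assumption here, and it neglects tunnelling and partial barriers. Within it, the long-range effect of the core measures how much of the scattered wave enters the regular part of phase space.

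&nbsp;

[1] T. Jonckheere, B. Grémaud and D. Delande, Phys. Rev. Lett. **81**, 2442 (1998).

[2] P. N. Walker and T. S. Monteiro, arXiv:chao-dyn/9911008.

[3] E. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E **63**, 036206 (2001).

[4] E. Bogomolny and O. Giraud, Nonlinearity **15**, 993 (2002).

[5] S. Rahav and S. Fishman, arXiv:nlin/0111063, Eq. (11), whose diffraction constant has modulus $4\sin\delta$; see also arXiv:nlin/0111061.

[6] E. Bogomolny, P. Leboeuf and C. Schmit, Phys. Rev. Lett. **85**, 2486 (2000); M. Sieber, J. Phys. A **33**, 6263 (2000).

[7] I. L. Aleiner and K. A. Matveev, Phys. Rev. Lett. **80**, 814 (1998).

[8] F. M. Marchetti, I. E. Smolyarenko and B. D. Simons, arXiv:cond-mat/0304691. Their reactance is $-\tan\eta$ in our convention.

[9] S. Rahav, O. Richman and S. Fishman, arXiv:nlin/0309061.

[10] M. V. Berry and M. Robnik, J. Phys. A **17**, 2413 (1984).

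[11] M. V. Berry, Proc. R. Soc. London A **400**, 229 (1985).

[12] P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. (N.Y.) **161**, 254 (1985); M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[13] J. Gunson, J. Math. Phys. **3**, 752 (1962).

[14] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, Probab. Surv. **3**, 206 (2006).

[15] F. Haake, M. Kuś, H.-J. Sommers, H. Schomerus and K. Życzkowski, J. Phys. A **29**, 3641 (1996).

[16] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[17] A. Pandey, Ann. Phys. (N.Y.) **119**, 170 (1979).
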